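# Bennequin's self-linking formula in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the self-linking number of a codimension-two contact submanifold braided in an open book of any dimension. It equals minus the Euler characteristic of the page of the submanifold, plus the degree of a Burau-type determinant of the monodromy. The formula comes from an identity in the integral homology of the complement, which holds without assuming that the braid is null-homologous. In dimension three we also treat rational and spinal open books.

## 1. Introduction

### 1.1. Previous results

Bennequin [Be] proved that a closed $n$-braid in the standard $S^3$ with exponent sum $a_\sigma$ has $sl=-n+a_\sigma$. Kawamuro and Pavelescu [KP] extended this to null-homologous braids in annulus and pants open books. For the annulus with $k\ne0$ Dehn twists their formula is
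$$sl=-n+a_\sigma+a_\rho(1-a_\rho/k),$$
where $a_\rho$ counts turns around the hole. Kawamuro [K] then treated planar pages.

The best previous result I know is due to Ito and Kawamuro [IK, Theorem 3.10]. For a null-homologous braid in any open book $(S,\phi)$ of a 3-manifold,
$$sl(\hat b,[\Sigma_a])=-n+\widehat{\exp}(b)-\phi_*(a)\cdot[b]+c([\phi],a).\tag{1}$$
Here $a\in H_1(S,\partial S)$ specifies the Seifert surface, and $c$ is a correction term related to the Johnson–Morita homomorphism.

Other three-dimensional results compute rational self-linking numbers from surgery diagrams [DK], and the absolute Euler class from open books [EO, DKL]. In higher dimensions Mori [M, §4.1] studied the self-linking number as a relative Euler number, but I know of no braid formula.

### 1.2. Definitions

Let $(M,\xi=\ker\alpha)$ be a closed connected contact manifold of dimension $2m+1\ge3$. Let $L\subset M$ be a closed contact submanifold of codimension two, possibly disconnected or empty. The form $\alpha$ orients $M$ and $L$, and hence the meridians of $L$. Put
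$$H=H_1(M\setminus L;\mathbb Z),\qquad \Lambda=\mathbb Z[H].$$
We write $t^a\in\Lambda$ for the element corresponding to $a\in H$.

**The self-linking class.** On the exterior of $L$, take a generic section of $\xi$ that points outward along the boundary. Its zero set $Z$ is a closed oriented 1-manifold. Define
$$SL(L)=-[Z]\in H.$$
Intersection with a Seifert hypersurface $\Sigma$ gives a homomorphism $u_\Sigma:H\to\mathbb Z$ equal to $1$ on meridians. The self-linking number is minus the relative Euler number of $\xi$ on $\Sigma$, so
$$sl(L,\Sigma)=u_\Sigma(SL(L)).$$
Rational Seifert surfaces give the rational self-linking numbers of [BE] in the same way. For $L=\emptyset$, the class $-SL$ is Poincaré dual to the top Chern class $c_m(\xi)$.

**Braids.** An open book $(B,\theta)$ is a fibration $\theta:M\setminus B\to S^1$ that equals the angular coordinate on a neighbourhood $B\times D^2$ of the binding $B$. It *supports* $\xi$ if some positive multiple $\alpha'$ of $\alpha$ satisfies $d\theta\wedge(d\alpha')^m>0$ and restricts to a positive contact form on $B$, oriented as the boundary of a page.

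We call $L$ a *braid* if it is transverse to $B$ and $(L\cap B,\theta|_L)$ is an open book supporting $\xi\cap TL$. For $m=1$ this is the usual notion, and every transverse link can be braided [P]. For $m\geq2$ it describes the contact open book embeddings, also called spun embeddings. I do not claim that every contact submanifold can be braided when $m\ge2$.

Let $W$ be a closed page, and put
$$V=W\cap L,\qquad F=\operatorname{int}W\setminus V.$$
Let $V_i$ be the components of $V$ and $\mu_i\in H$ their meridians. For $m=1$, the number $\chi(V)$ is the braid index $n$.

**The Burau determinant.** Let $\widetilde F$ be the preimage of $F$ in the universal abelian cover of $M\setminus L$. Transport once around the open book, in the direction of increasing $\theta$, gives a $\Lambda$-linear self-equivalence $\Psi$ of the chain complex of $\widetilde F$. Define
$$\Delta=(\operatorname{sdet}\Psi)^{-1}\in\Lambda^\times .$$
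Here $\operatorname{sdet}$ is the alternating determinant, recalled in §3. For an automorphism of a finite free complex it is $\prod_k(\det\Psi_k)^{(-1)^k}$. For classical braids, $\Delta$ is the determinant of the coloured Burau matrix.

### 1.3. Results

**Theorem A.** *Let $L$ be any braid in any supporting open book of $(M^{2m+1},\xi)$. Then $\Delta=\pm t^{\mathrm{Exp}}$ for a unique $\mathrm{Exp}\in H$, and*
$$SL(L)=-\sum_i\chi(V_i)\,\mu_i+\mathrm{Exp}\qquad\text{in }H_1(M\setminus L;\mathbb Z).$$
*In particular, for every Seifert hypersurface $\Sigma$,*
$$sl(L,\Sigma)=-\chi(V)+\deg_t\prod_k\det\big(\Psi\mid H_k(F;\mathbb Q(t))\big)^{(-1)^{k+1}}.\tag{2}$$
*The coefficients are twisted by $u_\Sigma$, and the product is plus or minus a power of $t$.*

In dimension three we allow more general decompositions. The definitions of $F$, $\Psi$ and $\Delta$ are unchanged.

**Theorem B.** *Let $m=1$. In (i) and (ii), assume that the Reeb field of $\alpha$ is positively transverse to the open pages. Assume also that the transverse link $L$ lies in their union and is positively transverse to them. Then $\Delta=\pm t^{\mathrm{Exp}}$, and the following hold.*

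*(i) Let $B$ be a transverse link, oriented by $\alpha$. Let $\theta:M\setminus B\to S^1$ be a fibration that has the form $p\varphi+qz$, with $p\neq0$, in coordinates $(z,re^{i\varphi})\in S^1\times D^2$ near each component. Then*
$$SL(L)=-[B]+\mathrm{Exp}.$$
*This includes rational open books [BEV], and $p$ may have either sign.*

*(ii) For a spinal open book [LVW] with spine $\bigsqcup_j S_j\times S^1$, with $\alpha$ positive on the circle fibres,*
$$SL(L)=-\sum_j\chi(S_j)\,[\{\mathrm{pt}_j\}\times S^1]+\mathrm{Exp}.$$

*(iii) For an ordinary open book, let $\psi$ be the return map of $F$, chosen to be the identity near $B$. Let $x_1,\dots,x_d$ be a free basis of $\pi_1(F)$, based near $B$. Then, with Fox derivatives mapped to $\Lambda$,*
$$\pm\, t^{SL(L)+[B]}=\det\left(\frac{\partial\psi_*(x_i)}{\partial x_j}\right).$$

These theorems go beyond (1) in four ways:

1. They hold in every odd dimension at least three.
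2. They need no homological hypothesis, and they determine the whole class $SL$, including its torsion.
3. They cover rational and spinal open books of 3-manifolds.
4. They need no factorization of the monodromy. The last three terms of (1) add up to the degree of one determinant.

In higher dimensions a smooth open book does not determine the contact structure it supports, or even its first Chern class (see the examples in [vK]). The right side of Theorem A, however, is purely topological. This gives the following.

**Corollary C.** *Let $L\subset M$ and $L'\subset M'$ be braids. Suppose a homeomorphism $M\to M'$ takes $B$ to $B'$, commutes with the fibrations, and takes $L$ to $L'$ preserving coorientations. Then it takes $SL(L)$ to $SL(L')$. In particular, the Poincaré dual of $c_m(\xi)$ is determined by the topological type of any supporting open book.*

Section 6 gives an explicit word formula for all braids in planar open books, which contains both theorems of [KP]. Section 7 gives a word formula in higher dimensions.

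**Ideas from elsewhere.** Proposition 1 below is a version, for open fibres, of the degree-one case of the index theorems of Bismut–Lott [BL] and Dwyer–Weiss–Williams [DWW]. I prove it directly, in the spirit of Turaev's Euler structures [T] and Hutchings's bifurcation analysis [H]. The relation between Fox determinants and Morita's crossed homomorphism on the mapping class group is known; see [S, §4.4]. Deforming contact planes towards the pages is a standard device.

## 2. Euler cycles

Let $\eta$ be a nowhere zero 1-form on an odd-dimensional manifold $Y$. Let $h$ be a function such that the section $dh|_{\ker\eta}$ has compact zero set. A compactly supported perturbation makes this section transverse to zero. Its zero set is then a closed 1-manifold $Z$, whose normal bundle is identified with $(\ker\eta)^*\cong\ker\eta$.

Orient $Z$ so that $TZ\oplus\ker\eta$ gives the same local orientation of $Y$ as $\mathbb Rv\oplus\ker\eta$, where $\eta(v)>0$. Put
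$$\mathcal E(\eta,h)=[Z]\in H_1(Y).$$
This class is invariant under homotopies of $(\eta,h)$ whose zero sets stay in a compact set. Since $\ker\eta$ has even rank, negating the section does not change the class.

Where the derivative of the section along $\ker\eta$ is nondegenerate, $Z$ is oriented by $\eta$ times the sign of its determinant. For $\eta=d\theta$, this sign is $(-1)^k$ at a fibrewise Morse critical point of index $k$.

Now let $L\subset M$ be any pair of closed manifolds with $\dim M$ odd. A *defining function* for $L$ is a function $f\ge0$ with zero set $L$ whose Hessian is positive definite in the normal directions. Such functions form a convex set. Call $\eta$ *admissible* for $(M,L)$ if both $\eta$ and its pullback to $L$ are nowhere zero.

As we approach $L$, the covectors $df/|df|$ accumulate only on covectors that annihilate $TL$. So if $\eta$ is admissible, $df|_{\ker\eta}$ has no zeros in a punctured neighbourhood of $L$. This holds uniformly in compact families. Therefore
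$$\mathcal E(M,L,\eta):=\mathcal E(\eta,-\log f)\in H_1(M\setminus L)$$
is independent of $f$ and invariant under admissible homotopies of $\eta$.

The vector field in $\ker\eta$ dual to $-d\log f|_{\ker\eta}$ points out of $\{f\geq\delta\}$ for small $\delta$. In the contact setting, therefore,
$$SL(L)=-\mathcal E(M,L,\alpha).\tag{3}$$

## 3. The determinant of a monodromy

A bounded-below complex of free modules over a commutative ring is *perfect* if it is chain equivalent to a finite complex of finitely generated free modules. We use the following properties of the determinant functor of Knudsen and Mumford [KM, Theorems 1 and 2].

- **(D1)** A perfect complex $C$ has an invertible module $\det C$. For a finite free complex it is $\bigotimes_k(\bigwedge^{\rm top}C_k)^{(-1)^k}$. Quasi-isomorphisms induce isomorphisms that depend only on their homotopy classes. The construction commutes with change of rings.
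- **(D2)** A short exact sequence $0\to C'\to C\to C''\to0$ gives an isomorphism $\det C\cong\det C'\otimes\det C''$. It is natural under quasi-isomorphisms of sequences and associative for filtrations. For a direct sum, the two orders of the summands give the same isomorphism up to sign.

In particular, the determinant of an acyclic complex is canonically trivial. A self-equivalence acts on $\det C$ by a unit, which is its $\operatorname{sdet}$. This unit is multiplicative under composition and in exact sequences. Over a field it is the alternating product of the determinants on homology.

**Proposition 1.** *Let $\theta:Y\to S^1$ be a submersion, with $\dim Y$ odd. Let $h:Y\to\mathbb R$ be proper and bounded below, with compact fibrewise critical set $Z$. Then $\theta$ is a bundle whose fibre has finite homotopy type. For any abelian group $H$ and any principal $H$-covering of $Y$, the transport $\Psi$ on the chains of the covered fibre satisfies*
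$$\operatorname{sdet}\Psi=\pm t^{\mathcal E(d\theta,h)}.$$
*Here $H_1(Y)$ is mapped to $H$ by the holonomy of the covering.*

*Proof.* Choose a vector field on which $d\theta=1$, and on which $dh=0$ outside a compact set. It is complete, so $\theta$ is a bundle. Write $F_s=\theta^{-1}(s)$, $h_s=h|_{F_s}$ and $F_s^a=\{h_s\le a\}$. For large $a$, the fibre $F_s$ deformation retracts to the compact manifold $F_s^a$.

Let $E$ be the local system of free rank-one $\mathbb Z[H]$-modules defined by the covering. All chains below have coefficients in $E$. The modules
$$\mathcal D_s=\det C_*(F_s)$$
form a local system on $S^1$ with holonomy $\operatorname{sdet}\Psi$.

By Cerf's genericity theorem [C], after a compactly supported perturbation of $h$, all but finitely many $h_s$ are Morse with distinct critical values. At each exceptional parameter there is either one crossing of two Morse critical values or one standard birth or death. Now $Z$ is a closed oriented 1-manifold representing $\mathcal E(d\theta,h)$.

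*Step 1: a second local system.* For non-exceptional $s$, put
$$\mathcal Z_s=\bigotimes_{x\in Z\cap F_s}E_x^{\varepsilon(x)},\qquad\varepsilon(x)=(-1)^{\operatorname{ind}x}.$$
Transport the factors along $Z$. At a birth or death, cancel the two factors with opposite exponents, using transport along the short arc of $Z$ that joins them. This makes $\mathcal Z$ a local system on $S^1$.

To find its holonomy, cut each component $Z_j$ at a point $z_j$ in a non-exceptional fibre. Choose a flat generator of $E$ on the resulting arc. Together these give a generator of $\mathcal Z_s$ that is flat except at the cuts.

Suppose $s$ increases through the cut $z_j$. The corresponding point moves along $Z_j$ in the direction $\varepsilon(z_j)$, and its factor has exponent $\varepsilon(z_j)$. The cut therefore contributes $t^{\varepsilon(z_j)^2[Z_j]}=t^{[Z_j]}$. So $\mathcal Z$ has holonomy $t^{[Z]}$.

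*Step 2: comparison.* For non-exceptional $s$, filter $F_s$ by sublevel sets that separate the critical values. Suppose the slab between levels $a$ and $b$ contains just one critical point $x$. Its descending disc $D_x$, cut off at level $a$, gives a quasi-isomorphism
$$C_*(D_x,\partial D_x)\to C_*(F_s^b,F_s^a).$$
This identifies the determinant of the slab with $E_x^{\varepsilon(x)}$, canonically up to the sign coming from an orientation of $D_x$. By (D2) we obtain an isomorphism $\Phi_s:\mathcal D_s\to\mathcal Z_s$, defined up to sign.

Sublevel sets at regular values form locally trivial families. By naturality, $\Phi_s$ is flat between exceptional parameters. We check that it is also flat, up to sign, across an exceptional parameter $s_0$. Only a thin slab around the exceptional critical value needs attention.

*Crossing.* At $s_0$ the two critical points $x,y$ have the same value. So their descending discs are disjoint and both reach the bottom of the slab. This persists for nearby $s$, and gives a family of quasi-isomorphisms
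$$C_*(D_x,\partial D_x)\oplus C_*(D_y,\partial D_y)\to C_*(F^b_s,F^a_s).$$
On the two sides of $s_0$, an intermediate level filters this sum in the two possible orders. By (D2), the resulting isomorphisms agree up to sign.

*Birth or death.* On one side of $s_0$ the slab has no critical points. Its relative complex is therefore acyclic for all nearby $s$, and the canonical trivialization of its determinant is flat.

On the other side there are critical points $x,y$ of indices $k,k+1$. Use a metric that is Euclidean in the birth–death chart. For $s$ close to $s_0$, exactly one gradient line joins $y$ to $x$. It is transversely cut out and lies in the chart. (A line leaving the chart loses a definite amount of height, while $h_s(y)-h_s(x)\to0$.)

The filtered complex of the slab is thus quasi-isomorphic to $E_y\to E_x$, where the differential is plus or minus transport inside the chart. Up to sign, its canonical trivialization is the cancellation used in Step 1.

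Hence $\mathcal D$ and $\mathcal Z$ have the same holonomy up to sign. ∎

## 4. Splitting off the binding

In this section $B\subset M$ is a closed submanifold of codimension two, $K=B\cap L$, and $\theta:M\setminus B\to S^1$ is smooth. We assume the following.

- **(H1)** A neighbourhood $B\times D^2$ meets $L$ in $K\times D^2$. On it, $\theta(x,re^{i\varphi})=p\varphi+\gamma(x)$, where $\gamma:B\to S^1$ is smooth and $p$ is a locally constant nonzero integer.
- **(H2)** The form $\beta=\alpha|_B$ is admissible for $(B,K)$.
- **(H3)** Some vector field $R$ on $M\setminus B$ is tangent to $L$ and has $\alpha(R)>0$ and $d\theta(R)>0$.

These hypotheses hold in Theorem B(i), and they also hold for every braid.

For (H1), transversality makes the projection to $D^2$ a submersion on $L$ near $K$. Ehresmann's theorem for pairs then gives the product structure after shrinking $D^2$. Hypothesis (H2) holds because $B$ and $K$ are contact submanifolds. For (H3), patch an adapted Reeb field on $M$ with an extension of an adapted Reeb field on $L$. The two inequalities are open and convex, so they survive the patching.

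**Proposition 2.** *Under (H1)–(H3), there is a function $h$ on $Y=M\setminus(B\cup L)$ that satisfies the hypotheses of Proposition 1 and for which*
$$\mathcal E(M,L,\alpha)=\mathcal E(B,K,\beta)+\mathcal E(d\theta,h)\quad\text{in }H.$$

*Proof.* Choose a vector field $R_B$ on $B$, tangent to $K$, with $\beta(R_B)=1$. On $B\times D^2$ put
$$R'=R_B-p^{-1}d\gamma(R_B)\,\partial_\varphi .$$
This field is smooth and tangent to $L$. It satisfies $\beta(R')=1$ and $d\theta(R')=0$, where $\beta$ is pulled back to $B\times D^2$. For small $\epsilon$ we also have $\alpha(R')>0$ on $\{r\le2\epsilon\}$.

Choose a cutoff $a(r)\in[0,1]$ that equals $1$ near $0$ and vanishes for $r\geq\epsilon$. Put
$$\alpha_1=a\beta+(1-a)\,d\theta,$$
extended by $d\theta$ over the rest of $M$. This form is admissible. Indeed, $\alpha_1(R')>0$ where $a>0$, and $\alpha_1(R)>0$ elsewhere.

For $0\le\tau<1$, the form $(1-\tau)\alpha+\tau\alpha_1$ is positive on $R'$ in $\{r\le\epsilon\}$ and positive on $R$ outside. It is therefore admissible too, and we may replace $\alpha$ by $\alpha_1$.

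Choose a defining function $f_K$ for $K\subset B$. Choose a defining function $f$ for $L$ that equals $f_K(x)e^{r^2}$ on $\{r\le2\epsilon\}$, and put $h_0=-\log f$. For $0<r\le2\epsilon$ we have
$$\partial_r\in\ker\alpha_1,\qquad\partial_rh_0=-2r<0.$$
So the zero set of $dh_0|_{\ker\alpha_1}$ splits into a compact part in $B$ and a compact part outside $\{r\le 2\epsilon\}$.

Near $B$ we have $\ker\alpha_1=\ker\beta\oplus\mathbb R^2$. The section there is the product of $-d\log f_K|_{\ker\beta}$ with the orientation-preserving map $-2\,\mathrm{id}_{\mathbb R^2}$. So the first part contributes $\mathcal E(B,K,\beta)$.

Finally put $h=h_0+\kappa(r)$, where $\kappa'\le0$, $\kappa=0$ for $r\ge\epsilon$, and $\kappa\to\infty$ as $r\to0$. This function is proper and bounded below on $Y$. It has no fibrewise critical points in $\{r\le2\epsilon\}$, since $\partial_r h<0$ there. Outside that set, $(d\theta,h)=(\alpha_1,h_0)$. So the second part contributes $\mathcal E(d\theta,h)$. ∎

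Propositions 1 and 2 give $\Delta=\pm t^{\mathrm{Exp}}$ with $\mathrm{Exp}=-\mathcal E(d\theta,h)$. The exponent is unique because $H$ injects into $\Lambda^\times/\{\pm1\}$. Combining this with (3),
$$SL(L)=-\mathcal E(B,K,\beta)+\mathrm{Exp}.\tag{4}$$

## 5. The binding term

The first term on the right of (4) is the self-linking class of $K$ in the contact manifold $B$. We now show that its image in $H$ is topological.

**Proposition 3.** *For a braid, $\mathcal E(B,K,\beta)=\sum_i\chi(V_i)\mu_i$ in $H$.*

*Proof.* If $m=1$, the left side is $[B]$, and the punctured page is a homology from $B$ to $\sum\mu_i$. Assume $m\ge2$.

*Step 1: a nondegenerate 2-form on the page.* Remove the collar $\{r<\epsilon\}$ from $W$ and $V$, keeping their names. Put $\lambda=\alpha|_{\partial W}$. For small $\epsilon$, this form is $C^1$-close to $\beta$. So it suffices to compute the image of $\mathcal E(\partial W,\partial V,\lambda)$ in $H_1(W\setminus V)$.

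Projection along the field $R$ of (H3) identifies $(TW,TV)$ with $(\xi,\xi\cap TL)$, preserving orientations. Pull back $d\alpha|_\xi$ by this projection. The result is a 2-form $\omega$ that is nondegenerate on $W$ and on $V$, and equals $d\alpha$ on $\ker\lambda$. Since both open books are supporting,
$$\lambda\wedge\omega^{m-1}>0\ \text{ on }\partial W,\qquad\lambda\wedge\omega^{m-2}>0\ \text{ on }\partial V.\tag{5}$$

Choose a vector field $A$ on $V$ that points outward along $\partial V$ and has nondegenerate zeros. Near each zero $y$, choose coordinates $(w,z)\in\mathbb C^{m-1}\times\mathbb C$ centred at $y$, with $V=\{z=0\}$ and $\omega_y$ standard. A small deformation, which keeps $\omega$ nondegenerate on $W$ and $V$, makes $\omega$ standard near each $y$.

Choose an $\omega$-compatible almost complex structure $J$ that preserves $TV$ and is standard near these points. Use the metric $\omega(\cdot,J\cdot)$. Then $TV^\perp$ is a complex line bundle, and it is also the $\omega$-complement of $TV$.

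*Step 2: replacing $\lambda$.* Let $\nu$ be the outward unit normal of $\partial W$, and put $\lambda'=\iota_\nu\omega|_{\partial W}$. Along $\partial V$, the orthogonal projection $\nu'$ of $\nu$ to $TV$ points outward, and $\lambda'|_{\partial V}=\iota_{\nu'}\omega|_{\partial V}$. Hence $\lambda'$ also satisfies (5).

Condition (5) is convex in $\lambda$ and implies admissibility. So we may replace $\lambda$ by $\lambda'$. Note that $\ker\lambda'=(\mathbb C\nu)^\perp$.

*Step 3: a null-homologous cycle.* Modify $A$ near $\partial V$, without creating zeros, so that $A=\nu'$ on $\partial V$. Choose a vector field $X$ on $W$ such that:

- $X=\nu$ on $\partial W$;
- along $V$, the $TV$-component of $X$ is $A$;
- $X=(A(w),1)$ near each zero of $A$.

Then $X$ has no zeros near $V\cup\partial W$.

Let $f$ be a defining function for $V$ that equals $|z|^2$ near the zeros of $A$. Put $W'=\{f\ge\delta\}$ for small $\delta$. Over $\partial W'$ we have the complex bundle $\mathcal Q=TW/\mathbb CX$ of rank $m-1$, and
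$$e(\mathcal Q)=c_{m-1}(TW)|_{\partial W'}.$$
This class extends over $W'$. Its Poincaré dual in $H_1(\partial W')$ therefore maps to zero in $H_1(W')$. We compute that dual from the section $[\nabla f]$ of $\mathcal Q$.

On $\partial W\cap W'$, we have $\mathcal Q\cong\ker\lambda'$, and the section is dual to $df|_{\ker\lambda'}$. By (5), its zero cycle is oriented as in §2. This part contributes $\mathcal E(\partial W,\partial V,\lambda')$.

Now consider $\{f=\delta\}$. Zeros occur where $\nabla f\in\mathbb CX$. As $\delta\to0$, the vectors $\nabla f/|\nabla f|$ accumulate only in $TV^\perp$. So zeros can accumulate only at points where $X\in TV^\perp$, that is, at zeros of $A$. In particular, for small $\delta$ there are none near the corner of $W'$.

Near a zero $y$ of $A$, identify $\mathcal Q$ with $\mathbb C^{m-1}$ by $(v,c)\mapsto v-cA(w)$. The section becomes $-2zA(w)$. It vanishes exactly on the circle $\{w=0,\ |z|^2=\delta\}$, and its $w$-derivative has determinant of sign $\operatorname{ind}_yA$.

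Write $z=|z|e^{i\vartheta}$. The boundary orientation of $W'$ is given by $-\partial_\vartheta$ followed by $\mathbb C^{m-1}$. So for $y\in V_i$ this circle contributes $-(\operatorname{ind}_yA)\mu_i$.

Summing and applying the Poincaré–Hopf theorem gives
$$\mathcal E(\partial W,\partial V,\lambda')-\sum_i\chi(V_i)\mu_i=0\quad\text{in }H_1(W\setminus V).\qquad∎$$

**Proof of Theorem A.** Combine (4) with Proposition 3. For (2), change rings along the map $\Lambda\to\mathbb Q(t)$ given by $t^a\mapsto t^{u_\Sigma(a)}$, and compute $\operatorname{sdet}$ on homology. ∎

## 6. Dimension three

**Proof of Theorem B.** Part (i) is (4), because $\mathcal E(B,\emptyset,\beta)=[B]$.

(ii) In a spinal open book, the closure of the complement of the spine fibres over $S^1$. The boundaries of its pages are unions of circle fibres of the spine. Choose a collar of the boundary of the spine inside this complement, disjoint from $L$. Let $r\ge0$ be a collar coordinate such that $\theta$ is independent of $r$.

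Extend the fibre coordinate $z$ over the collar. If the collar is thin, then $d\theta(\partial_z)=0$ and $\alpha(\partial_z)>0$ on it. Repeat the proof of Proposition 2 with $\beta=dz$ and $R'=\partial_z$, taking $\alpha_1=dz$ on the spine.

On the spine and collar, choose $h_0$ independent of $z$, Morse on each $S_j$, and with $\partial_rh_0<0$ for $0\le r\le2\epsilon$. The zeros in the spine are the fibres over the critical points, and their signs over $S_j$ add up to $\chi(S_j)$. The rest of the proof is unchanged.

(iii) The orbit of the base point is a meridian of $B$, which bounds a disc in $M\setminus L$. So the transport fixes the lifts of the base point. Model $F$ by the wedge of the circles $x_i$. Then $\Psi_0=\mathrm{id}$, and $\Psi_1$ is the Fox Jacobian. Its determinant is therefore $\Delta$, and (i) applies. ∎

We now specialize to planar pages. Let $S$ be a disc with $N$ holes and with $n$ marked points near its outer boundary. Let $\phi=\prod_lT_{c_l}^{k_l}$, where $T_c$ is the right-handed Dehn twist about $c$ and no $c_l$ encloses a marked point. Let $Q_{ij}$ be the sum of the $k_l$ over the curves that enclose both hole $i$ and hole $j$. We allow $i=j$.

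Consider a braid word in the half twists $\sigma_i$ and the letters $\rho_j$. Here $\rho_j$ pushes a marked point counterclockwise along a simple loop enclosing only hole $j$. Let $a_\sigma$ and $a_{\rho_j}$ be the exponent sums.

Let $y_j$ be the counterclockwise loop around hole $j$. Let $\overline H$ be the quotient of $H$ that identifies all meridians with one class $\mu$. For a knot, $\overline H=H$.

**Corollary D.** *The group $\overline H$ has generators $\mu,y_1,\dots,y_N$ and relations $a_{\rho_j}\mu+\sum_iQ_{ji}y_i=0$. For every such braid, null-homologous or not,*
$$SL=(-n+a_\sigma)\mu+\sum_ja_{\rho_j}(\mu+y_j)+\sum_{i\ne j}Q_{ij}\,y_j\quad\text{in }\overline H.$$

*Proof.* Let $G$ be the free abelian group on $\mu,y_1,\dots,y_N$, and let $w:H_1(F)\to G$ be the natural map. Every mapping class $g$ of the marked surface that fixes $\partial S$ preserves $w$. By the Fox chain rule, the Jacobian determinant of $g$ over $\mathbb Z[G]$ is a unit $\pm t^{e(g)}$. The same rule shows that $e$ is a homomorphism and is independent of the free basis.

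Suppose a counterclockwise curve $c$ encloses $\ell$ holes and marked points in total. In a suitable basis, $T_c$ sends $x_i$ to $cx_ic^{-1}$ for $i\le\ell$ and fixes the other generators. The nontrivial block of its abelianized Jacobian is
$$c\,\delta_{ij}+(1-x_i)\,\partial c/\partial x_j .$$
Since $\sum_j(\partial c/\partial x_j)(1-x_j)=1-c$, the determinant is $c^{\ell-1}$. Thus
$$e(T_c)=(\ell-1)w(c).$$

The square of $\sigma_i$ is a twist about two marked points, so $e(\sigma_i)=\mu$. Also $\rho_j=T_{c'}T_{c''}^{-1}$, where $c'$ encloses hole $j$ and the pushed point, and $c''$ encloses only hole $j$. So $e(\rho_j)=\mu+y_j$. Summing over the factors of $\phi$ gives $e(\phi)=\sum_{i\ne j}Q_{ij}y_j$. Since $[B]=n\mu$, Theorem B(iii) gives the formula.

For the presentation, let $b_j$ be an arc from the outer boundary to hole $j$. The group $H$ is the quotient of $H_1(F)$ by the image of $\psi_*-1$ and the classes $\psi(b_j)-b_j$.

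The map $g\mapsto w(g(b_j)-b_j)$ is a homomorphism. It sends $T_c$ to $w(c)$ if $c$ encloses hole $j$, and to $0$ otherwise. It therefore sends $\sigma_i$ to $0$ and $\rho_i$ to $\delta_{ij}\mu$. This gives the stated relations. ∎

Suppose $s\in\mathbb Q^N$ solves $Qs=(a_{\rho_j})_j$. Evaluating at $\mu=1$ and $y_j=-s_j$ gives
$$sl=-n+a_\sigma+\sum_ja_{\rho_j}(1-s_j)-\sum_{i\ne j}Q_{ij}s_j.$$
For $Q=(k)$ this is the annulus formula of [KP]. For
$$Q=\begin{pmatrix}k_1+k_2&k_1\\k_1&k_1+k_3\end{pmatrix}$$
it is their pants formula. Both therefore remain true for rationally null-homologous braids.

## 7. Braid words in higher dimensions

Let $m\ge2$. Let $U$ be the closed unit ball in $\mathbb C^m$, and put $q(z)=\sum z_j^2$ and $V_c=U\cap\{q=c\}$. Trivialize the family of pairs $(U,V_c)$ near $\partial U$ over the disc $|c|\le\frac12$.

Transport counterclockwise around $|c|=\frac12$ then gives a diffeomorphism of $(U,V_{1/2})$ that is the identity near $\partial U$. A *half twist* of $(W,V)$ is a copy of this map under an embedding of pairs into the interior that preserves the coorientation of the hypersurface. For $m=1$ the same construction gives Artin's generator.

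**Corollary E.** *Let $L$ be a braid, with $m\ge2$. Choose the monodromy of $(W,V)$ to be the identity near $B$. Suppose it is smoothly isotopic, as a map of pairs and relative to the boundary, to a product of:*

- *half twists and their inverses, with exponent sum $a_\sigma$;*
- *diffeomorphisms supported in simply connected compact smooth domains in $F$, such as Dehn twists about Lagrangian spheres disjoint from $V$.*

*Then for every Seifert hypersurface $\Sigma$,*
$$sl(L,\Sigma)=-\chi(V)+(-1)^{m+1}a_\sigma .$$

*Proof.* We first treat the model half twist. The result of this computation is a form of Givental's twisted Picard–Lefschetz formula [G].

The manifold $V_{1/2}\simeq S^{m-1}$ is connected, so $H_1(U\setminus V_{1/2})$ is infinite cyclic and generated by the meridian. The infinite cyclic covers of the complements $U\setminus V_c$ fit together as
$$\{(z,c,\vartheta):c-q(z)\in\mathbb R_{>0}\,e^{i\vartheta}\},$$
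with deck transformation $t:\vartheta\mapsto\vartheta+2\pi$. The lifted half twist is the identity near $\partial U$, because the trivialization there extends over the disc of parameters.

Another transport around the same circle is
$$(z,c,\vartheta)\mapsto(e^{is/2}z,\ e^{is}c,\ \vartheta+s),\qquad 0\le s\le2\pi.$$
So the lifted half twist is equivariantly homotopic to $t\iota$, where $\iota(z,\vartheta)=(-z,\vartheta)$.

Since $\iota^2=1$ and $\mathbb Z[t^{\pm1}]$ is a domain, $\operatorname{sdet}\iota=\pm1$. Also
$$\chi(U\setminus V_{1/2})=1-\chi(S^{m-1})=(-1)^m.$$
The lifted half twist therefore has $\operatorname{sdet}=\pm t^{(-1)^m}$.

For a factor supported in a simply connected domain, the covering is trivial over that domain. Its $\operatorname{sdet}$ there comes from $\mathbb Z$ by change of rings, so it is $\pm1$.

Thus every factor has an equivariant lift to $\widetilde F$ that is the identity outside its supporting domain. By Mayer–Vietoris and (D2), the $\operatorname{sdet}$ of this lift is the local value just computed.

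The product of these lifts is the identity near $B$. So is the transport, since its orbits there bound discs in $M\setminus L$. As $F$ is connected, the two are equivariantly isotopic. Hence $u_\Sigma(\mathrm{Exp})=(-1)^{m+1}a_\sigma$, and Theorem A applies. ∎

**Example.** In the standard $S^{2m+1}$, take $\theta=\arg z_0$ and $L=\{z_0^d+\dots+z_m^d=0\}$. The Hopf flow is the Reeb flow of both the sphere and $L$, and $L$ is a braid. The interior of $V$ is an affine Fermat hypersurface in $\mathbb C^m$, so
$$\chi(V)=1-(1-d)^m,\qquad\chi(F)=(1-d)^m.$$
The return map of the Hopf flow is the identity, and each orbit in the complement of $L$ links $L$ exactly $d$ times. So $\Psi$ is multiplication by $t^d$. Formula (2) gives
$$sl(L)=-\chi(V)-d\,\chi(F)=-1+(1-d)^{m+1}.$$
This is minus the Euler characteristic of the Milnor fibre, as it must be, since $L$ is the binding of the supporting Milnor open book. For $m=1$ it is Bennequin's value $d^2-2d$ for the $(d,d)$ torus link.

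## References

[BE] K. Baker, J. Etnyre, *Rational linking and contact geometry*, arXiv:0901.0380.

[BEV] K. Baker, J. Etnyre, J. Van Horn-Morris, *Cabling, contact structures and mapping class monoids*, J. Differential Geom. 90 (2012).

[Be] D. Bennequin, *Entrelacements et équations de Pfaff*, Astérisque 107–108 (1983).

[BL] J.-M. Bismut, J. Lott, *Flat vector bundles, direct images and higher real analytic torsion*, J. Amer. Math. Soc. 8 (1995).

[C] J. Cerf, *La stratification naturelle des espaces de fonctions différentiables réelles et le théorème de la pseudo-isotopie*, Publ. Math. IHÉS 39 (1970).

[DK] S. Durst, M. Kegel, *Computing rotation and self-linking numbers in contact surgery diagrams*, arXiv:1605.00795.

[DKL] S. Durst, M. Kegel, J. Licata, *Rotation numbers and the Euler class in open books*, arXiv:1812.05886.

[DWW] W. Dwyer, M. Weiss, B. Williams, *A parametrized index theorem for the algebraic K-theory Euler class*, Acta Math. 190 (2003).

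[EO] J. Etnyre, B. Ozbagci, *Invariants of contact structures from open books*, Trans. Amer. Math. Soc. 360 (2008).

[G] A. Givental, *Twisted Picard–Lefschetz formulas*, Funct. Anal. Appl. 22 (1988).

[H] M. Hutchings, *Reidemeister torsion in generalized Morse theory*, Forum Math. 14 (2002).

[IK] T. Ito, K. Kawamuro, *Open book foliation*, Geom. Topol. 18 (2014), arXiv:1112.5874.

[K] K. Kawamuro, *The self-linking number in planar open book decompositions*, arXiv:1103.1088.

[KP] K. Kawamuro, E. Pavelescu, *The self-linking number in annulus and pants open book decompositions*, arXiv:0901.0414.

[KM] F. Knudsen, D. Mumford, *The projectivity of the moduli space of stable curves I: preliminaries on "det" and "Div"*, Math. Scand. 39 (1976).

[LVW] S. Lisi, J. Van Horn-Morris, C. Wendl, *On symplectic fillings of spinal open book decompositions I: geometric constructions*, arXiv:1810.12017.

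[M] A. Mori, *Reeb foliations on $S^5$ and contact 5-manifolds violating the Thurston–Bennequin inequality*, arXiv:0906.3237.

[P] E. Pavelescu, *Braiding knots in contact 3-manifolds*, Pacific J. Math. 253 (2011).

[S] T. Sakasai, *A survey of Magnus representations for mapping class groups and homology cobordisms of surfaces*, arXiv:1005.5501.

[T] V. Turaev, *Euler structures, nonsingular vector fields, and torsions of Reidemeister type*, Math. USSR-Izv. 34 (1990).

[vK] O. van Koert, *Open books on contact five-manifolds*, arXiv:math/0602170.
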